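\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
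\newcommand{\xx}{\mathsf{x}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\title[DG Hecke algebras and branched double covers]{DG Hecke algebras and the Heegaard Floer homology of branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a representation theoretic construction of the Heegaard Floer homology of the branched double cover of a link, with coefficients in $\F_2$. It is obtained from the tensor product algebras that compute Khovanov homology by two changes. One adds the differential of Ellis--Qi and Egilmez--Lauda, which specializes quantum $sl(2)$ to a fourth root of unity, and one deforms the nilHecke relation $t^2=0$ to $t^2=1$. The standard modules of the resulting dg algebra generate the bordered Floer category of the double cover of a disc, in every weight.
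\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations from link homology theory}

Let $\Sigma(K)$ be the double cover of $S^3$ branched along a link $K$. Ozsv\'ath and Szab\'o constructed a spectral sequence from the mod 2 Khovanov homology of $K$ to the Heegaard Floer homology $\HF$ of $\Sigma(K)$, suitably oriented \cite{OS}. The search for an integral version led to odd Khovanov homology \cite{ORS}. Integral spectral sequences have since been built in instanton homology by Scaduto \cite{Sc} and in monopole homology by Qiu and Ye \cite{QY}. All of these constructions iterate a surgery exact triangle.

The two ends of the spectral sequence are understood in different ways. Khovanov homology belongs to higher representation theory: Webster expressed it as an Ext group over the algebras that categorify tensor products of $\mathfrak{sl}_2$-modules \cite{We1,We2}. The group $\HF(\Sigma(K))$ can be computed combinatorially \cite{SW,LOT4}, but to our knowledge it has had no description of that kind.

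\subsection{Differential graded structures at a fourth root of unity}

The Euler characteristic of $\HF(\Sigma(K))$ is the determinant of $K$, which is the absolute value of the Jones polynomial at $q=\sqrt{-1}$. Ellis and Qi categorified this specialization for half of quantum $\mathfrak{sl}_2$ \cite{ElQ}. They used the differential on the odd nilHecke algebra given on a dot $x$ and a crossing $t$ by
\begin{equation}\label{eq:intro}
 \partial x=x^2,\qquad \partial t=1 .
\end{equation}
Egilmez and Lauda extended it to the whole odd categorified quantum group \cite{EL}. They proposed that it should deform odd Khovanov homology into a categorification of the determinant, and that it might lead from higher representation theory to $\HF(\Sigma(K))$. Modulo 2, \eqref{eq:intro} is a case of the $p$-differentials of \cite{KQ,EQ}, which were applied to tensor product algebras in \cite{KQS}.

Here we reach $\HF(\Sigma(K))$ in this way, with coefficients in $\F_2$. The construction uses one further ingredient, and the reason for it can be seen from \eqref{eq:intro}. The dot satisfies the Maurer--Cartan equation $\partial x+x^2=0$. So a black strand comes in two versions, one untwisted and one twisted by the dot. These play the role of the two sheets of a double cover, and the red strands of Webster's diagrams play the role of branch points. A crossing between two strands of the same version is a contracting homotopy, as in Khovanov's categorification of half of $\mathfrak{gl}(1|1)$ \cite{Kh}. A crossing between strands of different versions is closed. Points on different sheets pass each other without meeting, so this crossing ought to be invertible. We therefore replace the relation $t^2=0$ by $t^2=1$, which turns the nilHecke algebra into the degenerate affine Hecke algebra.

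\subsection{Bordered Floer algebras}

Bordered Floer homology \cite{LOT1,Za1} assigns dg algebras to surfaces and bimodules to cobordisms. Auroux described the algebra of the double cover of a disc in terms of Lefschetz thimbles \cite{Au}, and that is the algebra we use.

The closest earlier result is due to Auroux, Grigsby and Wehrli \cite{AGW}. They treated the summand with one black strand, and showed that the Khovanov--Seidel algebra and its braid bimodules are associated graded objects of their bordered counterparts. Manion related the same algebra to bordered knot Floer homology \cite{Ma}, and Manion and Rouquier found actions of half of $\mathfrak{gl}(1|1)$ on bordered algebras \cite{MR}. A closed 3-manifold requires the summands with many strands. We treat all of them, and we obtain the bordered category itself rather than an associated graded.

\subsection{Main Results}

Let $T=T(2b,b)$ be the diagram algebra with $2b$ red and $b$ black strands, with $t^2=\hbar$ and the differential \eqref{eq:intro}; see Definition~\ref{def:T}. Let $J_i\subset T$ be the two-sided ideal generated by the idempotents with no black strand between the red strands $i$ and $i+1$. Let $\LL$ be the one-dimensional module supported on the idempotent with one black strand between the red strands $2c-1$ and $2c$ for each $c$. For a positive braid word $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ on $2b$ strands put
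\begin{equation}\label{eq:H}
 \HH_\hbar(\beta)=H\,\RHom_{(T,\partial)}\bigl(\LL\Lo_T J_{i_1}\Lo_T\cdots\Lo_T J_{i_r},\ \LL\bigr).
\end{equation}
Every link is the plat closure of a positive braid, since a full twist does not change the plat closure.

\medskip\noindent\textbf{Main Theorem} (Theorem~\ref{thm:main})\textbf{.}
\emph{If $K$ is the plat closure of $\beta$, then}
\[
 \HH_1(\beta)\cong \HF(\Sigma(K);\F_2)\otimes\F_2^{\,2}.
\]

With $\hbar=0$ and without $\partial$, the same formula is Webster's description of Khovanov homology. So the two homology theories are given by one formula, over two members of one family of algebras. Turning on first $\partial$ and then $\hbar$ gives two spectral sequences (Theorem~\ref{thm:ss}). The middle term $\HH_0(\beta)$ is the deformation by $\partial$ alone, the mod 2 analogue of the one envisaged in \cite{EL}.

The Main Theorem comes from an equivalence of categories. For all $n$ and $k$, the standard modules of $T(n,k)$ at $\hbar=1$ generate the derived category of the $k$-strand bordered algebra of the double cover of a disc with $n$ branch points (Theorem~\ref{thm:equiv}). On objects, $J_i$ acts as the Dehn twist (Proposition~\ref{prop:twist}).

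We work over $\F_2$ because the bordered theory that we quote is defined there, and the isomorphism is one of ungraded vector spaces. The natural candidate for an integral lift uses Wang's spin Hecke algebra \cite{Wa}, which degenerates to the odd nilHecke algebra. We do not construct that lift, and we do not prove that $\HH_0(\beta)$ depends only on $K$.

\section{DG theory}

Throughout, $\F=\F_2$, so there are no signs. The ground ring $\kk$ is $\F[\hbar]$ or one of its quotients $\hbar=0$ and $\hbar=1$. Gradings are ignored until Section~\ref{sec:ss}. Thus a complex is a module with an endomorphism of square zero, the shift functor is the identity, and $H$ denotes total homology.

\subsection{Twisted objects}

Let $\cC$ be a dg category with differential $\partial$. Modules are right modules, that is, contravariant dg functors, unless stated otherwise. We identify an object with the module it represents.

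A \emph{twisted object} is a dg module that is finitely generated and projective when the differential is forgotten. Examples are the pairs $(P,\mu)$, where $P$ is a finite sum of objects and $\mu\in\End(P)$ satisfies $\partial\mu+\mu^2=0$. A morphism $f\colon(P,\mu)\to(P',\mu')$ has differential
\[
 df=\partial f+\mu'f+f\mu .
\]
We write $\Tw\cC$ for the dg category of iterated cones of objects of $\cC$, and $[\cC]$ for its homotopy category. Objects of $\Tw\cC$ are cofibrant, so they compute derived functors. A dg functor that is a quasi-isomorphism on morphism complexes induces a fully faithful functor on $[\cC]$.

A closed map $f$ of dg modules is a \emph{strong quasi-isomorphism} if $\Hom(P,f)$ is a quasi-isomorphism for every twisted object $P$. Since $\Hom(P,-)$ is exact, a finite exact sequence $0\to M_r\to\dots\to M_0\to M\to0$ of dg modules gives a strong quasi-isomorphism $\Tot(M_\bullet)\to M$. A strong quasi-isomorphism between twisted objects is a homotopy equivalence.

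\subsection{Comparing cones}

\begin{lemma}\label{lem:cones}
Let $\theta,\eta\colon X\to Z$ be morphisms in a triangulated category with finite-dimensional morphism spaces. If each of them generates $\Hom(X,Z)$ as a left $\End(Z)$-module, then $\Cone(\theta)\cong\Cone(\eta)$.
\end{lemma}

\begin{proof}
Put $E=\End(Z)$, and write $\eta=a\theta$ and $\theta=a'\eta$. Then $1+a'a$ lies in the annihilator $I$ of $\theta$, so $Ea+I=E$. In a finite-dimensional algebra this implies that $a+I$ contains a unit $g$ \cite[Lemma 6.4]{Ba}. Hence $\eta=g\theta$.
\end{proof}

\section{The dg tensor product algebra for $sl(2)$}

\subsection{The dg Hecke algebra}

Let $H_k$ be the $\kk$-algebra generated by commuting elements $x_1,\dots,x_k$ and elements $t_1,\dots,t_{k-1}$ satisfying the type $A$ braid relations, subject to
\[
 t_c^2=\hbar,\qquad x_ct_c+t_cx_{c+1}=1=t_cx_c+x_{c+1}t_c,\qquad t_cx_{c'}=x_{c'}t_c\quad(c'\ne c,c+1).
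\]
It has the basis $t_wx_1^{m_1}\cdots x_k^{m_k}$ with $w\in S_k$. It is the nilHecke algebra at $\hbar=0$ and the degenerate affine Hecke algebra at $\hbar=1$.

The formulas $\partial x_c=x_c^2$ and $\partial t_c=1$ define a differential on $H_k$. Indeed, $\partial$ sends both $t_1t_2t_1$ and $t_2t_1t_2$ to $t_1t_2+t_2t_1+\hbar$. The mixed relations are preserved because $t_1x_1^2+x_2^2t_1=x_1+x_2=x_1^2t_1+t_1x_2^2$, and the other relations are immediate.

\subsection{Red strands}

Consider words with $n$ letters $\rr$ (red) and $k$ letters $\bb$ (black). A black letter lies in \emph{region} $a$ if it has $a$ red letters to its left. So a word is a weakly increasing sequence $j=(j_1,\dots,j_k)$ in $\{0,\dots,n\}$.

\begin{definition}\label{def:T}
The dg category $T=T(n,k)$ has these words as objects. Its morphism spaces are the smallest $\kk$-submodules $T(j,j')\subset H_k$ that are closed under composition and contain the following elements:
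\begin{enumerate}[(i)]
\item the identity and the dots $x_c$, as endomorphisms of each word $j$;
\item the crossing $t_c$, as an endomorphism of $j$, when $j_c=j_{c+1}$;
\item $R=1\colon\ \cdots\bb\rr\cdots\to\cdots\rr\bb\cdots$;
\item $L=x_c\colon\ \cdots\rr\bb\cdots\to\cdots\bb\rr\cdots$, where the displayed $\bb$ is the $c$-th black letter.
\end{enumerate}
The differential is that of $H_k$. In particular $\partial R=0$ and $\partial L=xL$.
\end{definition}

Morphisms are drawn as diagrams, in which $R$ and $L$ carry a black strand across a red one to the right and to the left. Juxtaposition of words is a monoidal structure. We have
\begin{equation}\label{eq:rels}
 LR=x,\qquad RL=x,\qquad LtR+RtL=1\ \text{ on }\bb\rr\bb .
\end{equation}
Dots slide through red strands. A crossing slides through a red strand that both of its strands cross in the same direction, because $t_c$ commutes with $x_cx_{c+1}$. At $\hbar=0$ this is Webster's algebra for $n$ copies of the vector representation, before the cyclotomic quotient \cite{We1}. Hecke versions of such algebras appear in \cite{MS}.

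Put $T_1=T(n,1)$. The space $T_1(a,a')$ is $\kk[x]R^{a'-a}$ if $a\le a'$, and $\kk[x]L^{a-a'}$ if $a\ge a'$. Filter $T$ by the number of crossings between black strands.

\begin{lemma}\label{lem:gr}
Reading off the path of each black strand gives an isomorphism
\[
 \gr T(j,j')\cong\bigoplus_{w\in S_k}\ \bigotimes_{c=1}^k T_1(j_c,j'_{w(c)}).
\]
It commutes with $\partial$, and with composition by diagrams that have no black crossings.
\end{lemma}

\begin{proof}
Modulo diagrams with fewer black crossings, all dot slides and triple moves hold, and a double black crossing vanishes. A double crossing with a red strand equals a dot. Hence $T(j,j')$ is spanned by one reduced diagram for each $w$, with $m_c\ge0$ dots at the bottom of strand $c$. In $H_k$ this diagram equals
\[
 t_w\prod_c x_c^{\,m_c+\max(0,\;j_c-j'_{w(c)})}
\]
plus terms with shorter permutations. So these diagrams form a basis. The last assertion holds because $\partial t=1$ lowers the filtration.
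\end{proof}

\subsection{Standard objects}

Let $\cc=(\bb\rr\oplus\rr\bb,\ R)$ be the cone of $R$. We call the letters $\rr$ and $\cc$ \emph{columns}. For a $k$-element subset $s$ of $[n]=\{1,\dots,n\}$, let $\Delta_s$ be the word of $n$ columns that has $\cc$ exactly in the positions $s$. Let $\cD(n,k)$ be the homotopy category of iterated cones of the $\Delta_s$.

Define $\rho\colon\rr\cc\to\cc\rr$ by the three components
\begin{equation}\label{eq:rho}
 L\colon\rr\bb\rr\to\bb\rr\rr,\qquad L\colon\rr\rr\bb\to\rr\bb\rr,\qquad L^2\colon\rr\rr\bb\to\bb\rr\rr .
\end{equation}
It is closed, by \eqref{eq:rels} and $\partial L=xL$. Its cone $\xx$ is the totalization of the complex of twisted objects
\begin{equation}\label{eq:res}
 \rr\bb\rr\xrightarrow{\ (R,L)\ }(\rr\rr\bb\oplus\bb\rr\rr,\ L^2)\xrightarrow{\ (L,R)\ }\rr\bb\rr .
\end{equation}
Regard \eqref{eq:res} as a complex of $T_1$-modules, placed at the red strands $i,i+1$, and evaluate it on the word $a$.
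\begin{itemize}
\item If $a>i$, both maps $L$ are bijective, so the complex is exact.
\item If $a<i$, the same is true of both maps $R$.
\item If $a=i$, the complex is $\kk[x]\xrightarrow{(1,1)}\kk[x]^2\xrightarrow{(x,x)}\kk[x]$.
\end{itemize}
So \eqref{eq:res} resolves the rank one module supported on the word $i$.

\begin{corollary}\label{cor:L}
Let $n=2b$ and $k=b$. The word $\Lambda=\xx\cdots\xx$ with $b$ letters is the totalization of a finite resolution of a module $\LL$ that has rank one on $(1,3,\dots,2b-1)$ and vanishes on all other words.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gr}, the associated graded of the resolution, evaluated on any word, is a sum of tensor products of the complexes just computed.
\end{proof}

\subsection{The braiding ideals}

For $1\le i<n$, let $J=J_i$ be the two-sided ideal generated by the identities of the words in which region $i$ is empty. It is a dg ideal. Write $QM=M/MJ$. If $X\in\Tw T$, then $XJ=X\Lo_TJ$. For $s\subset[n]\setminus\{i,i+1\}$ with $k-1$ elements, put
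\[
 \bar\Delta_s=Q\Delta_{s\cup\{i\}},\qquad X_s=\Cone\bigl(\rho\colon\Delta_{s\cup\{i+1\}}\to\Delta_{s\cup\{i\}}\bigr).
\]
Every component of $\rho$ starts or ends at a word in which region $i$ is empty, so $Q\rho=0$. Hence there is a closed projection $p\colon X_s\to\bar\Delta_s$.

\begin{proposition}\label{prop:J}
\begin{enumerate}
\item Let $j'$ have exactly one black strand in region $i$. Then $\gr (T/J)(j,j')$ has a basis consisting of those basis diagrams in which the strand that ends in region $i$ also starts there and carries no dots.
\item The map $p$ is a strong quasi-isomorphism.
\item The module $Q\Delta_s$ is zero if $s$ contains neither of $i,i+1$. It is isomorphic to $\bar\Delta_{s\setminus\{i,i+1\}}$ if $s$ contains exactly one of them, and it is contractible if $s$ contains both.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace the subword $\rr\bb\rr$ of $j'$ at the red strands $i,i+1$ by the complex \eqref{eq:res}. By Lemma~\ref{lem:gr}, the result is exact except at its right end, and its cokernel $C$ has the basis described in (1). In particular $C$ vanishes on the words in which region $i$ is empty, so $CJ=0$. The image of $(L,R)$ lies in $j'J$. Therefore $C=Qj'$, which proves (1). Applying this to the summands of the other columns of $X_s$ proves (2).

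The first two cases of (3) are clear. In the third case the summand $\bb\rr\rr\bb$ of $\cc\cc$ is killed by $Q$. What remains is the totalization of
\[
 \bb\rr\bb\rr\xrightarrow{\ R\ }\rr\bb\bb\rr\xrightarrow{\ R\ }\rr\bb\rr\bb .
\]
Modulo $J$, the maps $Lt\colon\rr\bb\bb\rr\to\bb\rr\bb\rr$ and $tL\colon\rr\bb\rr\bb\to\rr\bb\bb\rr$ split this complex. On the middle term this is the relation $x_1t+tx_2=1$. On the outer terms it is \eqref{eq:rels}, whose extra summand factors through $\bb\bb\rr\rr$ or $\rr\rr\bb\bb$. So the complex is exact. Its totalization is a twisted object over $T/J$ that is strongly quasi-isomorphic to zero, and hence is contractible.
\end{proof}

\begin{corollary}\label{cor:closed}
For $X\in\cD(n,k)$ there is a strong quasi-isomorphism $X'\to XJ_i$ with $X'\in\cD(n,k)$.
\end{corollary}

\begin{proof}
The modules that receive a strong quasi-isomorphism from an object of $\cD(n,k)$ are closed under cones. They include $QX$, by Proposition~\ref{prop:J}. Now use the exact sequence $0\to XJ\to X\to QX\to0$.
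\end{proof}

\section{Strands categories}

In Sections 4--6 we take $\hbar=1$, so that $\kk=\F$.

\subsection{Two strands categories}

Let $s,s'\subset[n]$ have $k$ elements. A \emph{signed bijection} $\phi\colon s\to s'$ is a bijection with $\phi(a)\le a$, together with a \emph{sheet} $\pm$ for each $a$ with $\phi(a)<a$. The pairs $a\to\phi(a)$ are its \emph{strands}, and each of them is either \emph{moving} or \emph{stationary}.

A \emph{crossing} is a pair $a_1<a_2$ with $\phi(a_1)>\phi(a_2)$ whose strands do not move on opposite sheets. Its \emph{resolution} exchanges the two targets, and puts both new strands on the sheet of $a_2$. The crossing is \emph{empty} if no strand $a$ on that sheet has $a_1<a<a_2$ and $\phi(a_1)>\phi(a)>\phi(a_2)$.

\begin{definition}
The categories $\cS=\cS(n,k)$ and $\cA=\cA(n,k)$ have the $k$-element subsets of $[n]$ as objects, and the signed bijections as bases of their morphism spaces.

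In $\cS$, the differential is the sum of the resolutions of all crossings. A composite is zero if some strand moves in both factors, on different sheets. Otherwise it is the composite bijection, with the inherited sheets.

In $\cA$, only empty crossings are resolved. A composite is also zero if two strands change order in both factors and lie on the same sheet of the composite.
\end{definition}

The category $\cA$ is Zarev's strands algebra \cite{Za1} for the arc diagram $Z_n$ that consists of two intervals with $n$ points each, matched in order. It is the algebra $\cA_{1/2}$ of \cite{Au}. The category $\cS$ also counts nonempty crossings, in the spirit of Lipshitz's count of double points \cite{Li}. It is a dg category because it embeds in one; see Proposition~\ref{prop:Psi}, whose proof does not use the rest of this section.

The \emph{support} of $\phi$ records, for each sheet and each interval $[a,a+1]$, the number of strands on that sheet that cover the interval. It is preserved by the differential and additive under composition. So the signed bijections with some multiplicity at least two span dg ideals $\cS_{\ge2}$ and $\cA_{\ge2}$. For the algebras of pointed matched circles, the acyclicity in the next statement is due to Lipshitz, Ozsv\'ath and Thurston \cite{LOT2}.

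\begin{proposition}\label{prop:SA}
The ideals $\cS_{\ge2}$ and $\cA_{\ge2}$ are acyclic, and $\cS/\cS_{\ge2}=\cA/\cA_{\ge2}$. In particular $[\cS]\simeq[\cA]$.
\end{proposition}

\begin{proof}
Every term omitted in $\cA$ involves two overlapping strands on the same sheet. So the quotients agree.

Fix $s,s'$ and a support with multiplicity at least two on some sheet. Let $[a-1,a]$ be the rightmost interval of that sheet with multiplicity at least two. Every $\phi$ with this support has two distinguished strands on that sheet: one starts at $a$, and exactly one passes over $a$. No other strand of the sheet starts between their sources. Exchanging their targets groups the basis into pairs. In each pair, one member is the resolution of an empty crossing of the other.

Order the pairs first by the number of stationary strands, and then by the number of crossings among the moving strands of the resolved member. Every other term of the differential strictly lowers this order. Indeed, a resolution involving a stationary strand lowers the first number. Any other resolution lowers the permutation of the moving strands on one sheet in the Bruhat order. The pairs are cosets of a simple transposition, so it also lowers the minimal coset representative unless it stays in the same pair. The associated graded complex is therefore acyclic.
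\end{proof}

\subsection{The cup functor}

Let $\cC$ denote $\cS$ or $\cA$, fix $1\le i<n$, and identify $[n-2]$ with $[n]\setminus\{i,i+1\}$. For a signed bijection $\phi\colon s\to s'$ of $\cC(n-2,k-1)$, let $\phi^i$ and $\phi^{i+1}$ be obtained by adding a stationary strand at $i$ or at $i+1$. Both operations preserve composition.

Let $\rho\colon s\cup\{i+1\}\to s\cup\{i\}$ be the sum of the two signed bijections in which only the strand $i+1\to i$ moves. It is closed, and
\begin{equation}\label{eq:rhophi}
 \rho\,\phi^{i+1}=\phi^i\rho .
\end{equation}
Composition with $\rho$ on either side is injective, since it sends distinct basis elements to nonempty disjoint sums of basis elements.

Define $\kappa(\phi)\colon s\cup\{i\}\to s'\cup\{i+1\}$ as a sum over the strands $a\to a'$ of $\phi$ with $a'<i<a$. The corresponding term replaces that strand by $a\to i+1$ and $i\to a'$, on the same sheet. For $\cC=\cA$ we keep only the strands whose crossing with the stationary strand of $\phi^i$ is empty. Separating the crossings that involve the new stationary strand gives
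\begin{equation}\label{eq:kappa}
 d(\phi^i)=(d\phi)^i+\rho\,\kappa(\phi),\qquad d(\phi^{i+1})=(d\phi)^{i+1}+\kappa(\phi)\,\rho .
\end{equation}

\begin{proposition}\label{prop:Phi}
The formulas
\[
 \Phi_i(s)=\Cone\bigl(\rho\colon s\cup\{i+1\}\to s\cup\{i\}\bigr),\qquad \Phi_i(\phi)=\phi^{i+1}+\phi^i+\kappa(\phi)
\]
define a dg functor $\Phi_i\colon\cC(n-2,k-1)\to\Tw\cC(n,k)$. The equivalence $[\cS]\simeq[\cA]$ intertwines the two versions of $\Phi_i$.
\end{proposition}

\begin{proof}
In view of \eqref{eq:rhophi} and \eqref{eq:kappa}, we need only the identities
\[
 d\kappa(\phi)=\kappa(d\phi),\qquad \kappa(\psi\phi)=\kappa(\psi)\phi^i+\psi^{i+1}\kappa(\phi).
\]
It suffices to check them after composing with $\rho$ on the left. By the first equation of \eqref{eq:kappa}, they then follow from $d^2=0$ and from the Leibniz rule together with \eqref{eq:rhophi}.

The functor $\Phi_i$ preserves the ideals of Proposition~\ref{prop:SA}, since $\kappa$ changes the support only on $[i,i+1]$. The two versions of $\kappa(\phi)$ differ only when two strands of one sheet pass over $i$. So they induce the same functor on the common quotient.
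\end{proof}

\section{From strands to the Hecke algebra}

\subsection{The two sheets}

Put $\bb^+=\bb$ and $\bb^-=(\bb,x)$. We call the sign the \emph{type} of the black strand. Let $u=1+L$, an involution of $\bb\rr\oplus\rr\bb$. Let $\iota^+$ be the inclusion of the summand $\rr\bb$, and let $\pi^+$ be the projection to $\bb\rr$. Put $\iota^-=u\iota^+$ and $\pi^-=\pi^+u$. We regard the following as morphisms of twisted objects:
\begin{gather*}
 \iota^\eps\colon\rr\bb^\eps\to\cc,\qquad \pi^\eps\colon\cc\to\bb^\eps\rr,\qquad t\colon\bb^\eps\bb^{\eps'}\to\bb^{\eps'}\bb^\eps,\\
 L\colon\rr\bb^\eps\to\bb^{-\eps}\rr,\qquad M\colon\cc\bb^\eps\to\bb^{-\eps}\cc .
\end{gather*}
Here $M$ carries the black strand to the left across both strands of $\cc$. It is $Lt=x_1t$ on the summand $\rr\bb\bb$, and $tL=tx_2$ on the summand $\bb\rr\bb$.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item $\pi^\eps\iota^\eps=0$ and $\pi^{-\eps}\iota^\eps=L$.
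\item $M(\iota^\eps\otimes1)=(1\otimes\iota^\eps)(L\otimes1)(1\otimes t)$ and $(1\otimes\pi^\eps)M=(t\otimes1)(1\otimes L)(\pi^\eps\otimes1)$.
\item A crossing $t$ slides through a column that both of its strands cross by $L$ or $M$.
\item The maps $\iota^\eps$, $\pi^\eps$ and $L$ are closed. Moreover
\[
 dt=\delta_{\eps,\eps'},\qquad dM=(1\otimes\iota^\eps)(\pi^{-\eps}\otimes1)\ \text{ on }\cc\bb^\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. Part (2) for $\eps=+$ is the definition of $M$. Since $t$ commutes with $x_1x_2$, the map $M$ commutes with $u$, and this gives (2) for $\eps=-$. Part (3) follows from the same commutation and the braid relation.

For (4), equation \eqref{eq:rels} and $\partial L=xL$ show that $u$ is a closed map in both directions between $\cc$ and the cone of $R\colon\bb^-\rr\to\rr\bb^-$. So $\iota^\eps$ and $\pi^\eps$ are closed. Also $dL=xL+xL=0$. For equal types $dt=1$, because $t$ commutes with $x_1+x_2$. For opposite types $dt$ is $1+x_1t+tx_2$ or $1+x_2t+tx_1$, and both vanish.

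The component $\bb\rr\bb\to\bb\rr\bb$ of $dM$ is $x_1t+tx_2=1$. The other two components are as follows:
\[
\begin{array}{c|cc}
 &\rr\bb\bb\to\bb\rr\bb&\bb\rr\bb\to\bb\bb\rr\\\hline
 \eps=+&\partial(x_1t)+x_1^2t=x_1&\partial(tx_2)+x_1tx_2=0\\
 \eps=-&\partial(x_1t)+x_1tx_2=0&\partial(tx_2)+tx_2^2=x_2
\end{array}
\]
These are the components of $(1\otimes\iota^\eps)(\pi^{-\eps}\otimes1)$.
\end{proof}

\subsection{The functor $\Psi$}

To a signed bijection $\phi\colon s\to s'$ we assign a morphism $\Psi(\phi)\colon\Delta_s\to\Delta_{s'}$. A strand on sheet $\eps$ is given the type $(-1)^a\eps$ while it lies in region $a$. The morphism is a composite of three stages.
\begin{enumerate}
\item Apply $\pi^\pm$ at the source of each moving strand.
\item Carry the free black strands to the left by the maps $L$, $M$ and $t$, until the strand from $a$ lies in region $\phi(a)$.
\item Apply $\iota^\pm$ at the target of each moving strand.
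\end{enumerate}

The second stage depends only on its endpoints. To see this, view it as a word in the symmetric group on the columns and the free black strands. By Tits' solution of the word problem, any such word can be brought to a chosen reduced word by braid moves and by deleting squares. Columns do not cross each other, and black strands cross them only to the left. So the moves that occur are Lemma~\ref{lem:calculus}(3), the braid relations in $H_k$, and $t^2=1$.

\begin{proposition}\label{prop:Psi}
The assignment $s\mapsto\Delta_s$, $\phi\mapsto\Psi(\phi)$ is a dg functor $\cS(n,k)\to\Tw T(n,k)$. On morphism complexes it is injective and a quasi-isomorphism.
\end{proposition}

\begin{proof}
\emph{Composition.} Consider $\Psi(\psi)\Psi(\phi)$. If a strand moves in both factors, then $\iota$ is followed by $\pi$ at its intermediate position. By Lemma~\ref{lem:calculus}(1) the result is $L$ if the sheets agree, and zero otherwise. By Lemma~\ref{lem:calculus}(2), every remaining $\iota$ slides to the end of the diagram and every remaining $\pi$ slides to its beginning. This leaves a diagram for $\Psi(\psi\phi)$.

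\emph{Differential.} Take the second stage to be reduced. By Lemma~\ref{lem:calculus}(4), $d\Psi(\phi)$ has one term for each $t$ between strands on the same sheet and one term for each $M$. These correspond to the crossings of $\phi$. After sliding the new maps $\iota$ and $\pi$ to the ends, each term is $\Psi$ of the corresponding resolution.

\emph{One strand.} Composition with $R$ maps $T_1(a,a'-1)$ injectively to $T_1(a,a')$. The cokernel is zero for $a<a'$, and it is spanned by $L^{a-a'}$ for $a\ge a'$. So $\Delta_{\{a'\}}$ is quasi-isomorphic to the module $N$ formed by these cokernels. The complex $\Hom(\Delta_{\{a\}},N)=N(a-1)\oplus N(a)$ has zero differential, because $LR=x$ acts on $N$ by zero. Its dimension is $0$, $1$ or $2$ according as $a<a'$, $a=a'$ or $a>a'$. For $a=a'$ it is spanned by the image of the identity. For $a>a'$ the two signed strands begin with $\pi^+$ and $\pi^-$, and their images are $(1,0)$ and $(1,1)$. So the signed strands $a\to a'$ give a basis of $H\Hom(\Delta_{\{a\}},\Delta_{\{a'\}})$.

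\emph{Many strands.} Filter $\cS(s,s')$ by the number of inversions of the underlying bijection. Its associated graded has zero differential. By Lemma~\ref{lem:gr},
\[
 \gr\Hom(\Delta_s,\Delta_{s'})\cong\bigoplus_{w\colon s\to s'}\ \bigotimes_{a\in s}\Hom(\Delta_{\{a\}},\Delta_{\{w(a)\}})
\]
as complexes, where $w$ runs over all bijections. The leading term of $\Psi(\phi)$ is the tensor product of the images of its strands. So $\gr\Psi$ is injective and a quasi-isomorphism, and the same follows for $\Psi$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:equiv}
For all $n$ and $k$ there is an equivalence of triangulated categories
\[
 \Theta\colon\cD(n,k)\xrightarrow{\ \sim\ }[\cA(n,k)],\qquad \Delta_s\mapsto s,
\]
with the following properties.
\begin{enumerate}
\item The functor $\Phi_i$ has a left adjoint $\Phi_i^L$, and $\Theta(X\Lo_TJ_i)$ is the cone of the unit $\Theta X\to\Phi_i\Phi_i^L\Theta X$.
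\item For $n=2b$ and $k=b$ we have $\Theta(\Lambda)\cong\Phi_{2b-1}\cdots\Phi_3\Phi_1(\emptyset)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence comes from Propositions~\ref{prop:SA} and~\ref{prop:Psi}. By Proposition~\ref{prop:Phi} we may prove (1) and (2) in $[\cS]$. Expanding $\iota^+\pi^++\iota^-\pi^-$ gives the three components \eqref{eq:rho}, so $\Psi(\rho)=\rho$ and $\Psi\Phi_i(s)=X_s$. This proves (2).

Define $\bar\Psi\colon\cS(n-2,k-1)\to\Tw(T/J)$ by $\bar\Psi(s)=\bar\Delta_s$ and $\bar\Psi(\phi)=Q\Psi(\phi^i)$. It is a dg functor, by \eqref{eq:kappa} and $Q\rho=0$. In $\Delta_{s\cup\{i\}}$, only the black strand of column $i$ can lie in region $i$. So Proposition~\ref{prop:J}(1) gives
\[
 \gr\Hom(\bar\Delta_s,\bar\Delta_{s'})\cong\bigoplus_{w\colon s\to s'}\ \bigotimes_{a\in s}\Hom(\Delta_{\{a\}},\Delta_{\{w(a)\}}).
\]
As in the proof of Proposition~\ref{prop:Psi}, it follows that $\bar\Psi$ is a quasi-isomorphism on morphism complexes.

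The morphism $\Phi_i(\phi)$ has no component from $s\cup\{i+1\}$ to $s'\cup\{i\}$. Hence $p$ is a natural transformation $\Psi\Phi_i\to\bar\Psi$, and it is a strong quasi-isomorphism by Proposition~\ref{prop:J}(2). For $X\in\cD(n,k)$ and $Y\in[\cS(n-2,k-1)]$ we get natural isomorphisms
\[
 H\Hom_T(X,\Psi\Phi_iY)\cong H\Hom_T(X,\bar\Psi Y)=H\Hom_{T/J}(QX,\bar\Psi Y).
\]
By Proposition~\ref{prop:J}(3), $QX$ is homotopy equivalent to an object in the image of $\bar\Psi$. So $Q$ induces a left adjoint of $\Phi_i$, and the unit is a lift of the projection $X\to QX$. The cone of this projection is quasi-isomorphic to $XJ$.
\end{proof}

\section{Bordered Floer bimodules}

\subsection{The bordered package}

Let $\Sigma_n$ be the double cover of a disc, branched at $n$ points. Lifts of disjoint rays from the branch points to the boundary parametrize it by the arc diagram $Z_n$. For a tangle $\tau$ in $D^2\times[0,1]$ from $m$ points to $n$ points, let $W(\tau)$ be its branched double cover. This is a bordered sutured cobordism from $\Sigma_m$ to $\Sigma_n$, with product sutures on its sides.

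Write $D_n$ for the derived category of finite-dimensional \emph{left} modules over $\bigoplus_k\cA(n,k)$. The type $DA$ bimodule of $W(\tau)$ defines an exact functor $\FF(\tau)\colon D_m\to D_n$. We write $\cup_i$ and $\cap_i$ for the cup and the cap at the points $i,i+1$. We use the following results.

\begin{enumerate}[(B1)]
\item The functor $\FF(\tau)$ depends only on the isotopy class of $\tau$. It respects composition, and the trivial tangle gives the identity. These are the invariance and pairing theorems of \cite{Za1}.
\item For a link $K$, the manifold $W(K)$ is $\Sigma(K)$ with two balls removed and one suture on each boundary sphere. So the homology of $\FF(K)(\F)$ is its sutured Floer homology $\HF(\Sigma(K))\otimes\F^2$ \cite{Za1,Ju}. Adding a split unknot to $\tau$ adds a connected summand $S^1\times S^2$, and replaces $\FF(\tau)$ by $\FF(\tau)\oplus\FF(\tau)$.
\item For one of the two signs of crossing, the same for all $i$ and $n$, there are exact triangles
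\[
 \FF(\cup_i\cap_i)N\to N\to\FF(\sigma_i)N\to\FF(\cup_i\cap_i)N .
\]
This is the bordered surgery triangle \cite[Section 11.2]{LOT1}, \cite{LOT4}, combined with the pairing theorem. From now on $\sigma_i$ denotes the crossing of this sign.
\item The Auroux--Zarev diagram, recalled below, represents a twisting slice, and its type $AA$ bimodule is $\cA$ \cite{Au,Za2,LOT3}. By the pairing theorem, $\FF(\tau)$ is therefore the derived tensor product with the type $AA$ bimodule of $W(\tau)$ glued to this slice. In a nice diagram the differential counts empty bigons and rectangles, the algebra actions count half-strips, and the higher actions vanish \cite{LOT1,Za1}.
\end{enumerate}

The category $\cA$ is directed and $\End(s)=\F$. So
\[
 \MM(X)=\bigoplus_s\Hom(X,s)
\]
defines a contravariant equivalence from $\bigoplus_k[\cA(n,k)]$ to $D_n$.

\subsection{Cups and caps}

For the Auroux--Zarev diagram, take the disc to be the triangle $0\le y\le x\le n+1$ with its diagonal side pushed slightly outwards. Put the branch points at $(a,a)$ for $a\in[n]$. Let $\alpha_a$ be the lift of the vertical segment from $(a,a)$ to the bottom side, and let $\beta_a$ be the lift of the horizontal segment from $(a,a)$ to the right side. These two sides form the bordered boundary. The regions that meet the rest of the boundary, including the corner $(n+1,0)$, are forbidden.

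Below the diagonal the cover has two sheets. The two lifts of $(a,a')$ with $a>a'$ are the two signed strands $a\to a'$, and the branch point $(a,a)$ is the stationary strand. Empty rectangles resolve empty crossings. Half-strips along the bottom and the right side give precomposition and postcomposition.

\begin{proposition}\label{prop:cupcap}
We have $\MM(\Phi_i^LX)\cong\FF(\cap_i)\MM(X)$ and $\MM(\Phi_iY)\cong\FF(\cup_i)\MM(Y)$.
\end{proposition}

\begin{proof}
By adjunction, $\MM(\Phi_i^LX)$ is the derived tensor product of the bimodule $\Hom(s,\Phi_i(s'))$ with $\MM(X)$. This bimodule is the cone of an injective map, so it is quasi-isomorphic to the cokernel
\[
 B(s,s')=\cA(s,s'\cup\{i\})\big/\rho\,\cA(s,s'\cup\{i+1\}),
\]
on which $\phi$ acts by $\phi^i$. In this quotient a signed bijection vanishes if its strand ending at $i$ starts to the right of $i+1$, and the two sheets of the strand $i+1\to i$ are identified.

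Now modify the Auroux--Zarev diagram. Delete $\beta_i$ and $\beta_{i+1}$, and add the $\beta$-circle $\gamma$ that lifts the segment from $(i,i)$ to $(i+1,i+1)$. The double cover of the cap is the 2-handle cobordism along $\gamma$. So the new diagram represents $W(\cap_i)$ glued to the twisting slice.

The region directly below $\gamma$ on each sheet is a rectangle, or a half-strip if $i=1$. The region to the right of $\alpha_{i+1}$ and above $\beta_{i-1}$ has become forbidden. All other allowed regions are rectangles or half-strips, so the diagram is nice. The circle $\gamma$ meets the $\alpha$-arcs only in the branch points $(i,i)$ and $(i+1,i+1)$. Match these with the stationary strand at $i$ and with the unsigned strand $i+1\to i$. This identifies the generators with the basis of $B$.

It remains to compare the operations. An allowed rectangle or half-strip with no side on $\gamma$ lies either below $\beta_{i-1}$ or to the right of $\alpha_{i+2}$. It does not contain the point on $\gamma$, and it is counted exactly as in the Auroux--Zarev diagram. These domains give the operations of $B$ that do not move the source of the strand ending at $i$.

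An allowed domain with a side on $\gamma$ lies between $\alpha_i$ and $\alpha_{i+1}$. It is of one of two kinds:
\begin{itemize}
\item a rectangle, which resolves the crossing of the stationary strand at $i$ with a strand starting at $i+1$;
\item a half-strip, which precomposes the stationary strand at $i$ with $i+1\to i$ on either sheet.
\end{itemize}
These are the only other operations that survive in $B$, since all the rest move the source beyond $i+1$. So $B$ is the bimodule of the diagram, and (B4) gives the first isomorphism.

For the second, $\MM(\Phi_iY)$ is the derived tensor product of $\Hom(\Phi_i(s'),s)$ with $\MM(Y)$. This bimodule is quasi-isomorphic to $\cA(s'\cup\{i+1\},s)/\cA(s'\cup\{i\},s)\rho$. The same comparison applies with rows and columns exchanged. The diagram now has $\gamma$ as an $\alpha$-circle in place of $\alpha_i$ and $\alpha_{i+1}$, and it represents $W(\cup_i)$ glued to the twisting slice.
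\end{proof}

\subsection{Crossings}

No further count of curves is needed for the crossing.

\begin{proposition}\label{prop:twist}
For every $X\in\cD(n,k)$ we have $\MM\Theta(X\Lo_TJ_i)\cong\FF(\sigma_i)\,\MM\Theta(X)$.
\end{proposition}

\begin{proof}
We work in $[\cA(n,k)]$ and omit $\Theta$. Let $G$ be the autoequivalence that corresponds to $\FF(\sigma_i)$ under $\MM$. Put $Y=\Phi_i^LX$, $Z=\Phi_iY$ and $e=\dim\End(Y)$. By (B3) and Proposition~\ref{prop:cupcap}, there is a morphism $\theta\colon X\to Z$ with cone $GX$.

We compute three dimensions. By adjunction, $\dim\Hom(X,Z)=e$. The tangle $\cap_i\cup_i$ is the identity with a split unknot, so (B2) gives $\Phi_i^L\Phi_iY\cong Y\oplus Y$ and $\dim\End(Z)=2e$. The tangle $\sigma_i^{-1}\cup_i$ is isotopic to $\cup_i$, so $G^{-1}Z\cong Z$ and $\dim\Hom(GX,Z)=e$.

Apply $\Hom(-,Z)$ to the triangle of $\theta$. The map $\theta^*\colon\End(Z)\to\Hom(X,Z)$ has rank $(2e+e-e)/2=e$, so it is onto. Thus $\theta$ generates $\Hom(X,Z)$ over $\End(Z)$. The unit $X\to Z$ also generates it, by adjunction. By Lemma~\ref{lem:cones} the two cones are isomorphic, and Theorem~\ref{thm:equiv}(1) completes the proof.
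\end{proof}

\section{Categorification results}

Fix a positive braid word $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ on $2b$ strands. Put $X_0=\Lambda$, and use Corollary~\ref{cor:closed} to choose strong quasi-isomorphisms $X_m\to X_{m-1}J_{i_m}$ with $X_m\in\cD(2b,b)$. By Corollary~\ref{cor:L}, the group \eqref{eq:H} is
\[
 \HH_\hbar(\beta)=H\Hom_T(X_r,\LL)\cong H\Hom_T(X_r,\Lambda).
\]

\subsection{Heegaard Floer homology}

\begin{theorem}\label{thm:main}
If $K$ is the plat closure of $\beta$, then $\HH_1(\beta)\cong\HF(\Sigma(K);\F_2)\otimes\F_2^{\,2}$.
\end{theorem}

\begin{proof}
Let $\cup=\cup_{2b-1}\cdots\cup_3\cup_1$, and let $\cap$ be its reflection. By Theorem~\ref{thm:equiv}(2) and Proposition~\ref{prop:cupcap}, we have $\MM\Theta(X_0)\cong\FF(\cup)(\F)$. Proposition~\ref{prop:twist} and (B1) then give
\[
 \MM\Theta(X_r)\cong\FF(\sigma_{i_r}\cdots\sigma_{i_1}\cup)(\F).
\]
By adjunction and Proposition~\ref{prop:cupcap},
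\[
 \HH_1(\beta)\cong H\,\MM\bigl(\Phi_1^L\Phi_3^L\cdots\Phi_{2b-1}^L\Theta X_r\bigr)\cong H\,\FF(\cap\,\sigma_{i_r}\cdots\sigma_{i_1}\cup)(\F).
\]
The link on the right is $K$ or its mirror image, depending on the sign in (B3). The dimension of $\HF$ does not depend on the orientation of the manifold, so (B2) finishes the proof.
\end{proof}

\subsection{The two spectral sequences}\label{sec:ss}

Grade $T$ by
\[
 \deg x=\deg L=1,\qquad\deg R=0,\qquad\deg t=-1,\qquad\deg\hbar=-2 .
\]
Then $\partial$ has degree one, and all the constructions of Section 3 are homogeneous after suitable shifts. Let $T_0$ be the algebra $T$ at $\hbar=0$ with its differential forgotten, and put
\[
 \mathsf E(\beta)=\Ext^*_{T_0}\bigl(\LL\Lo_{T_0}J_{i_1}\Lo_{T_0}\cdots\Lo_{T_0}J_{i_r},\ \LL\bigr).
\]

\begin{theorem}\label{thm:ss}
There are spectral sequences of finite-dimensional vector spaces
\[
 \mathsf E(\beta)\ \Longrightarrow\ \HH_0(\beta)\ \Longrightarrow\ \HF(\Sigma(K);\F_2)\otimes\F_2^{\,2}.
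\]
The first is induced by $\partial$, and the second by $\hbar$.
\end{theorem}

\begin{proof}
Choose the $X_m$ homogeneous over $\F[\hbar]$. The modules $X_m$, $X_mJ$ and $QX_m$ are torsion-free over $\F[\hbar]$, by Lemma~\ref{lem:gr} and the proof of Proposition~\ref{prop:J}. So the quasi-isomorphisms $X_m\to X_{m-1}J_{i_m}$ specialize to quasi-isomorphisms at $\hbar=0$ and at $\hbar=1$. Thus $C=\Hom_T(X_r,\LL)$ is a graded free complex of finite rank over $\F[\hbar]$ whose specializations compute $\HH_0(\beta)$ and $\HH_1(\beta)$. Its differential has the form $\sum_l\hbar^ld_l$, where $d_l$ raises the degree of a generator by $2l+1$. Filtering $C/(\hbar-1)$ by the degrees of the generators gives the second spectral sequence.

Now let $\hbar=0$. We construct bounded complexes $P^m$ of graded twisted objects. Let $P^0$ be the resolution in Corollary~\ref{cor:L}. Let $P^m\to P^{m-1}J_{i_m}$ be a map of complexes of dg modules whose cone is exact. Such a resolution exists because $T_0$ is Noetherian and every finitely generated dg module is a quotient of a twisted object. It can be truncated to a bounded one, because Proposition~\ref{prop:J}, read without $\partial$, shows that $P^{m-1}J_{i_m}$ is a perfect complex over $T_0$.

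The map $\Tot P^m\to(\Tot P^{m-1})J_{i_m}$ is a strong quasi-isomorphism. By induction, $\Tot P^m$ is homotopy equivalent to $X_m$. So the finite double complex $\Hom(P^r,\LL)$ has total homology $\HH_0(\beta)$, and its homology in the direction of the resolution is $\mathsf E(\beta)$. This gives the first spectral sequence.
\end{proof}

\begin{remark}
By Webster's theorem, $\mathsf E(\beta)$ is the unreduced mod 2 Khovanov homology of $K$, up to mirror image and regrading \cite{We1,We2}. His braiding bimodule is the ideal $J_i$, and his cup module is $\LL$. He works with the quotient of $T_0$ by the words that begin with $\bb$. That ideal is part of the standard stratification of $T_0$, so passing to the quotient does not change the Ext group. We quote this identification, and none of the proofs above uses it.
\end{remark}

\begin{thebibliography}{LOT4}

\bibitem[Au]{Au} D. Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard--Floer homology}, J. G\"okova Geom. Topol. 4 (2010).

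\bibitem[AGW]{AGW} D. Auroux, J. E. Grigsby and S. Wehrli, \emph{Khovanov--Seidel quiver algebras and bordered Floer homology}, Selecta Math. 20 (2014).

\bibitem[Ba]{Ba} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964).

\bibitem[EL]{EL} I. Egilmez and A. D. Lauda, \emph{DG structures on odd categorified quantum $sl(2)$}, Quantum Topol. 11 (2020).

\bibitem[EQ]{EQ} B. Elias and Y. Qi, \emph{An approach to categorification of some small quantum groups II}, Adv. Math. 288 (2016).

\bibitem[ElQ]{ElQ} A. P. Ellis and Y. Qi, \emph{The differential graded odd nilHecke algebra}, Comm. Math. Phys. 344 (2016).

\bibitem[Ju]{Ju} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem[Kh]{Kh} M. Khovanov, \emph{How to categorify one-half of quantum $gl(1|2)$}, Banach Center Publ. 103 (2014).

\bibitem[KQ]{KQ} M. Khovanov and Y. Qi, \emph{An approach to categorification of some small quantum groups}, Quantum Topol. 6 (2015).

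\bibitem[KQS]{KQS} M. Khovanov, Y. Qi and J. Sussan, \emph{$p$-DG cyclotomic nilHecke algebras}, arXiv:1711.07159.

\bibitem[Li]{Li} R. Lipshitz, \emph{Heegaard Floer homology, double points and nice diagrams}, in New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49 (2009).

\bibitem[LOT1]{LOT1} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem[LOT2]{LOT2} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. 19 (2015).

\bibitem[LOT3]{LOT3} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. 2 (2011).

\bibitem[LOT4]{LOT4} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Floer homology and the spectral sequence of a branched double cover I}, J. Topol. 7 (2014).

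\bibitem[MS]{MS} R. Maksimau and C. Stroppel, \emph{Higher level affine Schur and Hecke algebras}, J. Pure Appl. Algebra 225 (2021).

\bibitem[Ma]{Ma} A. Manion, \emph{Khovanov--Seidel quiver algebras and Ozsv\'ath--Szab\'o's bordered theory}, J. Algebra 488 (2017).

\bibitem[MR]{MR} A. Manion and R. Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.

\bibitem[ORS]{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem[QY]{QY} H. Qiu and F. Ye, \emph{Monopole triangle over integers}, arXiv:2606.29882.

\bibitem[SW]{SW} S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010).

\bibitem[Sc]{Sc} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015).

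\bibitem[Wa]{Wa} W. Wang, \emph{Double affine Hecke algebras for the spin symmetric group}, Math. Res. Lett. 16 (2009).

\bibitem[We1]{We1} B. Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017).

\bibitem[We2]{We2} B. Webster, \emph{Tensor product algebras, Grassmannians and Khovanov homology}, in Physics and mathematics of link homology, Contemp. Math. 680 (2016).

\bibitem[Za1]{Za1} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem[Za2]{Za2} R. Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.

\end{thebibliography}

\end{document}
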